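\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb,hyperref}

\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dom}{\mathrm{Dom}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{teon}{Theorem}
\renewcommand*{\theteon}{\Alph{teon}}
\newtheorem*{axiom}{Axiom}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the $G$-equivariant implicit function theorem]{A short proof of the equivariant implicit function theorem with low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46T05, 47J07, 58C15, 58D19}

\begin{document}

\begin{abstract}
We give a short proof of the implicit function theorem of Bettiol, Piccione and Siciliano for functionals on Banach manifolds that are invariant under a continuous Lie group action. A gauge-fixed equation is solved first. Its solution is then shown to be critical by comparing the values of the functional at two points of one orbit. Only the unperturbed orbit is ever differentiated, so two of the original hypotheses, the density of differentiable orbits and the weak continuity of their tangent spaces, are not needed.
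\end{abstract}
\maketitle

\section{Introduction}

When a variational problem has a continuous group of symmetries, its critical points come in orbits, and the ordinary implicit function theorem does not apply to them. Equivariant substitutes for linear actions on Banach spaces were obtained by E.~N.~Dancer \cite{Dan1,Dan2}. In geometric problems the action is usually nonlinear, and it often fails to be differentiable, as with the rotation of the parameter of a closed curve. R.~Bettiol, P.~Piccione and G.~Siciliano \cite{BPS} proved a theorem for such actions, and applied it to harmonic maps, closed geodesics and constant mean curvature hypersurfaces. The purpose of this paper is to give a simpler proof of their result, which reads informally as follows.

\begin{teon}
Let a finite-dimensional Lie group $G$ act continuously on a Banach manifold $\mathfrak M$, and let $\mathfrak f(\cdot,\lambda)$ be a $\mathcal C^{k+1}$ family, $k\ge1$, of invariant functionals with an equivariant gradient-like map. Let $x_0$ be a critical point of $\mathfrak f(\cdot,\lambda_0)$ whose orbit is differentiable at $x_0$. Suppose that the second variation at $x_0$ is represented by a Fredholm operator of index zero whose kernel is the tangent space to the orbit. Then, for $\lambda$ near $\lambda_0$, the critical points of $\mathfrak f(\cdot,\lambda)$ near $G\cdot x_0$ form a single orbit $G\cdot\sigma(\lambda)$, where $\sigma$ is of class $\mathcal C^k$.
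\end{teon}

The precise statement is Theorem~\ref{thm:main}, which contains \cite[Thm~3.2]{BPS}.

The proof in \cite{BPS} begins with a Lyapunov--Schmidt reduction, which solves a projected equation on a slice. Its main task is to show that the solution is a true critical point. For this, the invariance of $\mathfrak f$ is differentiated along a dense set of orbits. The resulting identity is extended by continuity in an auxiliary Banach bundle with a weaker topology, and is then combined with an open transversality condition on annihilators. A separate degree argument shows that nearby orbits meet the slice. The later papers \cite{BPS2,BPS3} also work with slices and this degree argument. In the smooth finite-dimensional setting, the same passage from a projected equation to the full one is found in M.~Crainic, F.~Sch\"atz and I.~Struchiner \cite[Prop~4.4]{CSS}.

The proof given here differs in two respects:
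\begin{itemize}
\item[(1)] no reduction is made, and the ordinary implicit function theorem is applied on the whole space;
\item[(2)] the invariance of $\mathfrak f$ is never differentiated, so the dense set, the auxiliary bundle and the transversality condition disappear from both the proof and the hypotheses.
\end{itemize}
Here is the idea. Place $x_0$ at the origin of a chart, and let $\pi$ be a projection onto the kernel of the second variation. Solve the equation $\delta\mathfrak f(x,\lambda)+\pi x=0$, where $\delta\mathfrak f$ is the gradient-like map, and put $a=-\pi x$. Move the solution $x$ along its orbit to a point $y$ with $\pi y=0$. The gradient equals $a$ at $x$, and by equivariance it is nearly $a$ at $y$. This forces $y-x$ to be nearly $a$, so that
\[
0=\mathfrak f(y,\lambda)-\mathfrak f(x,\lambda)=\langle a,a\rangle+o\big(\|a\|^2\big).
\]
Hence $a=0$, and $x$ is critical. The same move along orbits gives uniqueness.

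To our knowledge, this two-point comparison is new. The other ingredients are borrowed. Making a Fredholm operator invertible by adding a term of finite rank is E.~Schmidt's device, see \cite{VT}, and its use to break a symmetry is in the spirit of D.~DeTurck's trick \cite{DeT}. Adding kernel terms to an equation and then proving that they vanish is the strategy of \cite[\S2]{BPS}, where it is attributed to N.~Kapouleas. The use of the symmetry of the Hessian, and the idea that the point $y$ exists for topological reasons, are also from \cite{BPS}; we obtain $y$ directly from Brouwer's fixed point theorem.

Besides elementary calculus, we use three textbook facts: the implicit function theorem in Banach spaces; the fact that a finite-rank perturbation of a Fredholm operator of index zero is an isomorphism if it is injective; and the fact that a continuous self-map of a closed ball in a finite-dimensional normed space has a fixed point. No result of \cite{BPS} is used. The proof is complete in Section~\ref{sec:main}; the remainder of the paper consists of an illustration and two variants.

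\section{Statement and proof of the equivariant implicit function theorem}
\label{sec:main}

We keep the notation of \cite{BPS}, and the labels of those of its axioms that we need. The first group describes the variational problem.

\begin{axiom}[A]
$\mathfrak M$ and $\Lambda$ are Banach manifolds. A finite-dimensional Lie group $G$, with Lie algebra $\mathfrak g$, acts continuously on $\mathfrak M$. The function $\mathfrak f\colon\mathfrak M\times\Lambda\to\mathbb R$ is of class $\mathcal C^{k+1}$, $k\ge1$, and $\mathfrak f(g\cdot x,\lambda)=\mathfrak f(x,\lambda)$ for all $g$, $x$ and $\lambda$.
\end{axiom}

Write $\beta_x(g)=g\cdot x$, and let $\partial_1$ denote differentiation in the variable $x$. The second group provides the gradient-like map.

\begin{axiom}[D]
There are a $\mathcal C^k$ Banach bundle $\mathcal E\to\mathfrak M$ and $\mathcal C^k$ bundle morphisms $\mathfrak i\colon T\mathfrak M\to\mathcal E$ and $\mathfrak j\colon\mathcal E\to T\mathfrak M^*$, with $\mathfrak j$ injective, such that
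\[
\langle u,v\rangle_x=\mathfrak j_x(\mathfrak i_xu)\,v
\]
is a positive definite, possibly incomplete, inner product on each $T_x\mathfrak M$. There is a $\mathcal C^k$ map $\delta\mathfrak f\colon\mathfrak M\times\Lambda\to\mathcal E$ with $\mathfrak j\circ\delta\mathfrak f=\partial_1\mathfrak f$.
\end{axiom}

The third group says that this map is equivariant.

\begin{axiom}[E]
The action lifts to a continuous action on $\mathcal E$ by linear isomorphisms $\varphi_{g,x}\colon\mathcal E_x\to\mathcal E_{g\cdot x}$, and $\delta\mathfrak f(g\cdot x,\lambda)=\varphi_{g,x}\,\delta\mathfrak f(x,\lambda)$ for all $g$, $x$ and $\lambda$.
\end{axiom}

Since $\mathfrak j$ is injective, the critical points of $\mathfrak f(\cdot,\lambda)$ are the zeros of $\delta\mathfrak f(\cdot,\lambda)$. By (E), they form a $G$-invariant set.

\begin{teo}\label{thm:main}
Assume {\rm (A)}, {\rm (D)} and {\rm (E)}. Suppose that $\partial_1\mathfrak f(x_0,\lambda_0)=0$ and that $\beta_{x_0}$ is differentiable at $1\in G$. Let $L\colon T_{x_0}\mathfrak M\to\mathcal E_{x_0}$ be the vertical derivative of $\delta\mathfrak f(\cdot,\lambda_0)$ at $x_0$, and suppose that:
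\begin{itemize}
\item[(G1)] $L$ is a Fredholm operator of index $0$;
\item[(G2)] $\ker L=\im\dd\beta_{x_0}(1)$.
\end{itemize}
Then there are an open neighborhood $\Lambda_0$ of $\lambda_0$, a $\mathcal C^k$ map $\sigma\colon\Lambda_0\to\mathfrak M$ with $\sigma(\lambda_0)=x_0$, and a $G$-invariant open neighborhood $V$ of $(G\cdot x_0)\times\{\lambda_0\}$ in $\mathfrak M\times\Lambda$, such that
\[
\big\{(x,\lambda)\in V:\partial_1\mathfrak f(x,\lambda)=0\big\}
=\big\{\big(g\cdot\sigma(\lambda),\lambda\big):g\in G,\ \lambda\in\Lambda_0\big\}.
\]
\end{teo}

\begin{rem}
The hypotheses of \cite[Thm~3.2]{BPS} are those above, together with three further axioms (B), (C) and (F), recalled in Appendix~\ref{app:noE}. The conclusion is the same.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify a neighborhood of $x_0$ with an open ball $U$ centered at $x_0=0$ in $X=T_{x_0}\mathfrak M$, and trivialize $\mathcal E$ over $U$. Then $\delta\mathfrak f$ becomes a $\mathcal C^k$ map $F\colon U\times\Lambda\to\mathcal E_{x_0}$, with $F(0,\lambda_0)=0$ and $\partial_1F(0,\lambda_0)=L$. Write $\iota=\mathfrak i_{x_0}$ and $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_{x_0}$. Let $\pi\colon X\to K$ be any bounded projection onto the finite-dimensional space $K=\ker L$.

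By Proposition~\ref{prop:gauge} below, to every $x$ near $0$ one can assign $g_x\in G$ so that
\begin{equation}\label{eq:gauge}
g_x\cdot x\in U,\qquad\pi(g_x\cdot x)=0,\qquad\text{and}\qquad g_x\to1\ \text{ as }x\to0.
\end{equation}
As the action is continuous, we also have $g_x\cdot x\to0$ as $x\to0$.

\smallskip\noindent\emph{Step 1: the gauge-fixed equation.}
The operator $A=L+\iota\pi$ is an isomorphism. Indeed, differentiating $\mathfrak j_xF(x,\lambda_0)=\partial_1\mathfrak f(x,\lambda_0)$ at $x=0$ shows that $\mathfrak j_0(Lv)w$ is the Hessian of $\mathfrak f(\cdot,\lambda_0)$, hence symmetric in $v$ and $w$. Therefore
\[
\mathfrak j_0(Av)\,\pi v=\mathfrak j_0(L\pi v)\,v+\langle\pi v,\pi v\rangle=\langle\pi v,\pi v\rangle.
\]
If $Av=0$, then $\pi v=0$, so $Lv=0$, and so $v=\pi v=0$. Thus $A$ is injective, and by (G1) it is an isomorphism. The implicit function theorem gives open neighborhoods $U_1\subset U$ of $0$ and $\Lambda_0$ of $\lambda_0$, and a $\mathcal C^k$ map $\sigma\colon\Lambda_0\to U_1$ with $\sigma(\lambda_0)=0$, such that on $U_1\times\Lambda_0$
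\begin{equation}\label{eq:ift}
F(x,\lambda)+\iota\pi x=0\quad\Longleftrightarrow\quad x=\sigma(\lambda).
\end{equation}

\smallskip\noindent\emph{Step 2: $\pi\sigma(\lambda)=0$ for $\lambda$ near $\lambda_0$.}
Otherwise, there are $\lambda_n\to\lambda_0$ such that $x_n=\sigma(\lambda_n)$ has $\pi x_n\ne0$. Put $g_n=g_{x_n}$ and $y_n=g_n\cdot x_n$. Both $x_n$ and $y_n$ tend to $0$, and they are distinct because $\pi y_n=0$. Write
\[
y_n=x_n+t_nv_n,\qquad t_n>0,\quad\|v_n\|=1.
\]
After passing to a subsequence, $\pi v_n\to v\in K$. By \eqref{eq:ift}, $F(x_n,\lambda_n)=-\iota\pi x_n=t_n\,\iota\pi v_n$. Since $\partial_1F$ is continuous at $(0,\lambda_0)$, it follows that, uniformly in $s\in[0,1]$,
\begin{equation}\label{eq:segment}
t_n^{-1}F(x_n+st_nv_n,\lambda_n)=\iota v+s\,Lv_n+o(1).
\end{equation}
On the other hand, (E) gives
\[
t_n^{-1}F(y_n,\lambda_n)=\varphi_{g_n,x_n}(\iota\pi v_n)\longrightarrow\iota v.
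\]
Comparing with \eqref{eq:segment} at $s=1$, we get $Lv_n\to0$. Hence $Av_n\to\iota v=Av$, so $v_n\to v$ and $\|v\|=1$.

Now $\mathfrak f(x_n,\lambda_n)=\mathfrak f(y_n,\lambda_n)$. By Rolle's theorem, $\partial_1\mathfrak f(z_n,\lambda_n)v_n=0$ at some point $z_n$ of the segment from $x_n$ to $y_n$. Using \eqref{eq:segment} and $Lv_n\to0$, we reach the contradiction
\[
0=\mathfrak j_{z_n}\big(t_n^{-1}F(z_n,\lambda_n)\big)\,v_n\longrightarrow\mathfrak j_0(\iota v)\,v=\langle v,v\rangle>0.
\]

\smallskip\noindent\emph{Step 3: conclusion.}
Choose an open neighborhood $U_0$ of $0$ on which $g_x$ is defined and $g_x\cdot x\in U_1$. Shrink $\Lambda_0$ so that $\sigma(\lambda)\in U_0$ and $\pi\sigma(\lambda)=0$ for all $\lambda\in\Lambda_0$, and set $V=(G\cdot U_0)\times\Lambda_0$. For $\lambda\in\Lambda_0$, \eqref{eq:ift} gives $F(\sigma(\lambda),\lambda)=0$. So every $(g\cdot\sigma(\lambda),\lambda)$ is critical and lies in $V$. Conversely, let $(x,\lambda)\in V$ be critical. Moving $x$ along its orbit, we may assume $x\in U_0$. Then $y=g_x\cdot x\in U_1$ satisfies $F(y,\lambda)=0$ and $\pi y=0$, so $y=\sigma(\lambda)$ by \eqref{eq:ift}.
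\end{proof}

It remains to construct $g_x$. Only the continuity of the action and the inclusion $K\subset\im\dd\beta_{x_0}(1)$ are needed.

\begin{prop}\label{prop:gauge}
There is a map $x\mapsto g_x$, defined near $0\in X$ and not necessarily continuous, that satisfies \eqref{eq:gauge}.
\end{prop}

\begin{proof}
By (G2), there is a linear map $\xi\colon K\to\mathfrak g$ with $\dd\beta_{x_0}(1)\,\xi u=u$ for all $u\in K$. For $(u,x)$ near $(0,0)$ in $K\times X$, we have $\exp(\xi u)\cdot x\in U$, and
\[
\Phi(u,x)=u-\pi\big(\exp(\xi u)\cdot x\big)\in K
\]
is continuous, with $\Phi(u,0)=o(\|u\|)$. Fix a small $R>0$ such that $\|\Phi(u,0)\|\le\frac12\|u\|$ for $\|u\|\le R$. By compactness,
\[
\varepsilon(x)=\max_{\|u\|\le R}\|\Phi(u,x)-\Phi(u,0)\|\longrightarrow0\quad\text{as }x\to0.
\]
Once $2\varepsilon(x)\le R$, the map $\Phi(\cdot,x)$ sends the ball $\{u\in K:\|u\|\le2\varepsilon(x)\}$ into itself. By Brouwer's theorem it has a fixed point $u_x$ there. Take $g_x=\exp(\xi u_x)$.
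\end{proof}

\section{Application to closed geodesics}

We indicate what is saved in a typical application. In \cite[\S4.2]{BPS}, $\mathfrak M=\mathcal C^2(\mathbb S^1,M)$, the functional $\mathfrak f(\cdot,\mathbf g)$ is the energy of a $\mathcal C^3$ (pseudo-)Riemannian metric $\mathbf g$, and $G=\mathbb S^1$ rotates the parameter. The fiber $\mathcal E_\gamma$ consists of the continuous vector fields along $\gamma$. The field $\delta\mathfrak f(\gamma,\mathbf g)$ is obtained from the acceleration of $\gamma$ by applying a tensor field on $M$.

Rotating the parameter of a vector field lifts the action to $\mathcal E$. The lift is continuous, because continuous maps on $\mathbb S^1$ are uniformly continuous, and it commutes with $\delta\mathfrak f$. Thus (E) holds. A closed geodesic $\gamma$ is of class $\mathcal C^3$, so $\beta_\gamma$ is differentiable at $1$. Nothing else about the regularity of the action has to be checked. In particular, the dense set of $\mathcal C^3$ loops and the bundle of $\mathcal C^1$ vector fields used in \cite{BPS} are no longer required.

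\appendix

\section{Local actions}\label{app:local}

The proof also gives the local version \cite[Thm~A.5]{BPS}. A \emph{local action} is a continuous map $\rho$ from an open neighborhood $\Dom(\rho)$ of $\{1\}\times\mathfrak M$ in $G\times\mathfrak M$ to $\mathfrak M$, such that $\rho(1,x)=x$, and $\rho(g,\rho(h,x))=\rho(gh,x)$ whenever both sides are defined. For such an action, the identities in (A) and (E) are required only where they make sense.

\begin{teo}\label{thm:local}
Under the hypotheses of Theorem~\ref{thm:main} for a local action $\rho$, there are open neighborhoods $U_0$ of $x_0$ and $\Lambda_0$ of $\lambda_0$, and a $\mathcal C^k$ map $\sigma\colon\Lambda_0\to U_0$ with $\sigma(\lambda_0)=x_0$, with the following property. A pair $(x,\lambda)\in U_0\times\Lambda_0$ satisfies $\partial_1\mathfrak f(x,\lambda)=0$ if and only if $x=\rho(g,\sigma(\lambda))$ for some $g$ with $(g,\sigma(\lambda))\in\Dom(\rho)$.
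\end{teo}

\begin{proof}
Proposition~\ref{prop:gauge} and Steps 1 and 2 involve only pairs $(g,x)$ near $(1,x_0)$, so they are unchanged. In Step 3, take $U_0$ so small that also $\big(g_x^{-1},\rho(g_x,x)\big)\in\Dom(\rho)$ for all $x\in U_0$. This is possible because that pair tends to $(1,x_0)$. If $(x,\lambda)\in U_0\times\Lambda_0$ is critical, then $\rho(g_x,x)=\sigma(\lambda)$ as before, and so $x=\rho(g_x^{-1},\sigma(\lambda))$. The converse holds because $\sigma(\lambda)$ is critical and the critical set is invariant.
\end{proof}

\section{Gradient-like maps without equivariance}\label{app:noE}

The axioms of \cite{BPS} that we have not used are the following.

\begin{axiom}[B]
The map $\beta_x$ is differentiable at $1$ for every $x$ in a dense set $\mathfrak M'\subset\mathfrak M$.
\end{axiom}

\begin{axiom}[C]
The critical set of each $\mathfrak f(\cdot,\lambda)$ is $G$-invariant.
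\end{axiom}

\begin{axiom}[F]
There are a $\mathcal C^k$ Banach bundle $\mathcal Y\to\mathfrak M$ and $\mathcal C^k$ morphisms $\widetilde\jmath\colon\mathcal E\to\mathcal Y^*$ and $\kappa\colon T\mathfrak M\to\mathcal Y$, with $\kappa$ injective and $\kappa^*\circ\widetilde\jmath=\mathfrak j$. The map $\mathfrak M'\ni x\mapsto\kappa_x\circ\dd\beta_x(1)$ extends to a continuous section $B$ of $\mathrm{Lin}(\mathfrak g,\mathcal Y)$.
\end{axiom}

Although (E) is a hypothesis of \cite[Thm~3.2]{BPS}, the proof given there uses it only through (C). The gauge-fixed equation handles this variant too. One replaces the two-point comparison by the differentiated invariance identity of \cite{BPS}.

\begin{prop}
Theorems~\ref{thm:main} and~\ref{thm:local} remain true if {\rm (E)} is replaced by {\rm (B)}, {\rm (C)} and {\rm (F)}, with $x_0\in\mathfrak M'$.
\end{prop}

\begin{proof}
Outside Step 2, (E) was used only through (C), so only Step 2 needs a new proof. With $\xi$ as in the proof of Proposition~\ref{prop:gauge}, set
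\[
b_x(e,v)=\widetilde\jmath_x(e)\big(B(x)\,\xi v\big),\qquad x\in U,\quad e\in\mathcal E_{x_0},\quad v\in K.
\]
This is jointly continuous, and bilinear in $(e,v)$. For $x\in\mathfrak M'\cap U$ it equals $\mathfrak j_x(e)\big(\dd\beta_x(1)\,\xi v\big)$. Hence the invariance of $\mathfrak f$ gives $b_x(F(x,\lambda),v)=0$ for these $x$, and by density for all $x\in U$. Moreover, $b_0(\iota v,v)=\langle v,v\rangle$. Since the unit sphere of $K$ is compact, $b_x(\iota v,v)>0$ for all $x$ near $0$ and all $v\in K\setminus\{0\}$. At $x=\sigma(\lambda)$, \eqref{eq:ift} gives
\[
b_x(\iota\pi x,\pi x)=-b_x\big(F(x,\lambda),\pi x\big)=0,
\]
and therefore $\pi\sigma(\lambda)=0$ for $\lambda$ near $\lambda_0$.
\end{proof}

\end{document}
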